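# Generic finiteness of multipoint persistence diagrams, with sharp regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binnie, Sumray and Yim proved that the chordal distance transform of a generic $C^2$ loop has a finite persistence diagram. We prove this for every closed manifold and every continuous, translation-invariant, semialgebraic function of sets of at most $n$ points, on an open dense set of $C^n$ maps. For every $n\ge2$, the regularity $C^n$ cannot be lowered to $C^{n-1}$. For the volume transforms we obtain the full Morse-theoretic form of their theorem. The same method shows that a generic closed $C^2$ submanifold of Euclidean space has a finite Vietoris–Rips diagram in each degree.

## 1. Introduction

Let $M$ be a closed smooth manifold of dimension $m\ge1$, and let $\mathbf F_n(M)$ be its space of nonempty subsets with at most $n$ points. Homology has coefficients in a fixed field. We write $\mathrm{Dgm}(\phi)$ for the sublevel persistence diagram of $\phi$, consisting of the off-diagonal points in all degrees, with multiplicity. Its *endpoints* are the finite birth and death values.

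### Previous results

Binnie, Sumray and Yim [BSY, Theorem 4.3] study the function $\frac12|\gamma(x)-\gamma(x')|^2$ on $\mathbf F_2(S^1)$. They show that it is *Morse-supported* for an open dense set of $C^k$ embeddings $\gamma:S^1\to\mathbb R^d$, $k\ge2$. This means that its critical points off the zero set are nondegenerate and finite in number, and that small sublevel sets deformation retract onto the zero set. In particular its diagram is finite. The Morse theory of this two-point function on general manifolds goes back to work on double normals [TW].

The same authors introduce volume transforms on $\mathbf F_n(M)$ and prove their continuity. In [BSY, §7] they pose the problem of extending the Morse theory to other spaces and more points.

Arnal, Cohen-Steiner and Divol [ACD1, ACD2] prove that the Čech diagram is finite for an open dense set of $C^2$ embeddings of $M$.

Mémoli and Wang [MW] prove that a closed connected real analytic Riemannian manifold has a finite Vietoris–Rips diagram in each degree. For smooth metrics they confine the endpoints to a set of Hausdorff dimension zero.

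### New results

An **$n$-point functional** is a continuous semialgebraic function $\Phi:(\mathbb R^d)^n\to\mathbb R$ that depends only on the set $\{y_1,\dots,y_n\}$ and is constant on the tuples $(y,\dots,y)$. The last condition is automatic if $\Phi$ is translation invariant. Examples are the diameter, the volume of the convex hull, the smallest enclosing radius, and the length of a minimal spanning tree. A map $g:M\to\mathbb R^d$ induces
$$\Phi_g:\mathbf F_n(M)\to\mathbb R,\qquad \Phi_g(\{x_1,\dots,x_n\})=\Phi(g(x_1),\dots,g(x_n)).$$

Call a set of maps **$C^r$-large** if it is $C^r$-open and contains a $C^\infty$-dense set of smooth maps. Such a set meets $C^k(M,\mathbb R^d)$ in an open dense subset for every $r\le k\le\infty$. We use the same term within the open set of embeddings.

Diagrams are **structurally stable** on an open set of maps if, locally, they differ only by increasing homeomorphisms of $\mathbb R$.

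**Theorem A.** Let $n\ge2$ and let $\Phi$ be an $n$-point functional. On a $C^n$-large set of maps $g:M\to\mathbb R^d$, the diagram $\mathrm{Dgm}(\Phi_g)$ is finite and structurally stable.

For $2\le n\le d+1$, let $V(y_1,\dots,y_n)$ be the squared $(n-1)$-volume of the simplex spanned by the $y_i$. Then $V_g$ is the volume transform of [BSY]. It vanishes on $\mathbf F_{n-1}(M)$, so $\{V_g>0\}$ is a manifold.

**Theorem B.** On a $C^n$-large set of maps $g:M\to\mathbb R^d$:

1. the critical points of $V_g$ in $\{V_g>0\}$ are nondegenerate and finite in number;
2. $\{V_g=0\}$ is a strong deformation retract of $\{V_g\le c\}$ for all small $c>0$.

Consequently every sublevel set has finite-dimensional homology.

The theorem of [BSY] is the case $n=2$, $M=S^1$.

**Theorem C.** Let $b\ge0$. On a $C^2$-large set of embeddings $g:M\to\mathbb R^d$, the Vietoris–Rips diagram of $g(M)$, with the Euclidean distance, is finite and structurally stable in degrees $\le b$. Hence, for $2\le k\le\infty$, a residual set of $C^k$ embeddings has a finite diagram in each degree.

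Theorem C needs no analyticity. It does not address the geodesic distance considered in [MW].

**Theorem D (sharpness).**

1. Let $n\ge2$ and $d=\max(2,n-1)$. There is a nonempty open set of $C^{n-1}$ embeddings $S^1\to\mathbb R^d$ in which a residual subset has $\mathrm{Dgm}(V_g)$ infinite.
2. A residual set of $C^1$ embeddings $S^1\sqcup S^1\to\mathbb R^2$ has an infinite Vietoris–Rips diagram in degree one.

### Method

The difficulty is that critical configurations may accumulate where points collide, and ordinary multijet transversality says nothing there. We prove that near a generic map, distinct critical *values* remain uniformly separated (Proposition 5).

Using interpolation to extend multijets across the diagonal is an idea found in Grigoriev–Yakovenko [GY] and, with Kergin interpolation, in Vokřínek [V]. Our use of derivations is an algebraic form of the "Puiseux with parameters" argument of stratification theory. The sharp regularity comes from the real-rootedness of the node polynomial of a cluster.

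## 2. Tools

### Derivations and arcs

Fix a countable real closed field $\Bbbk\subset\mathbb R$. A prefix "$\Bbbk$-" means "defined over $\Bbbk$". Nash means smooth and semialgebraic.

Let $\mathbf R=\bigcup_N\mathbb R((\varepsilon^{1/N}))$ be the real closed field of Puiseux series, with $\varepsilon>0$ infinitesimal. Semialgebraic sets, functions and inequalities extend to $\mathbf R$. In $\mathbf R$ we write

- $A=O(B)$ if $|A|\le C|B|$ for some real $C$;
- $A=o(B)$ if $|A|\le c|B|$ for every real $c>0$.

Thus $A=o(A)$ forces $A=0$, and if $A=O(B)$ fails then $B=o(A)$. An element that is $O(1)$ has a real *standard part*.

We use two kinds of $\Bbbk$-derivations of $\mathbf R$. One is $\theta=\varepsilon\,d/d\varepsilon$. The others are the $\Bbbk$-derivations $\partial$ of the field $\mathbb R$, acting on coefficients. For $D$ of either kind,
$$DA=O(A),\qquad\text{and}\qquad A=O(\theta A)\ \text{ if }A=o(1).\tag{1}$$

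**Lemma 1.** Let $p\in\mathbf R^N$, and let $p'$ be a maximal subtuple of its coordinates that is algebraically independent over $\Bbbk$.

1. We have $p=\varphi(p')$, where $\varphi$ parametrises the graph $Q$ of a $\Bbbk$-Nash map on an open set.
2. If $G$ is $\Bbbk$-Nash on an open set containing $p$, then $D(G(p))=\nabla G(p)\cdot Dp$ for every $\Bbbk$-derivation $D$.

If $p$ is real, then moreover:

3. $T_pQ=\{\partial p:\partial\in\operatorname{Der}_\Bbbk\mathbb R\}$.
4. If $B\subset Q\times\mathbb R^{N'}$ is $\Bbbk$-semialgebraic and $(p,0)\in\overline B$, then $(p,w)\in B(\mathbf R)$ for some infinitesimal $w$.

*Proof.* No $\Bbbk$-semialgebraic set with empty interior contains $p'$. The other coordinates are roots of polynomials over $\Bbbk[p']$, hence are $\Bbbk$-semialgebraic functions of $p'$. Such functions are Nash off a $\Bbbk$-semialgebraic set with empty interior. This proves 1.

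For 2, first suppose $p=p'$. On the component of its domain containing $p$, the function $G$ satisfies an irreducible polynomial equation $\mathcal P(\cdot,G)=0$ over $\Bbbk$. Let $\mathcal P_T$ be the derivative in the last variable. The resultant of $\mathcal P$ and $\mathcal P_T$ is a nonzero polynomial, so $\mathcal P_T(p,G(p))\ne0$. Applying $D$ to the equation gives the same formula as implicit differentiation. In general, apply this case to $\varphi$ and $G\circ\varphi$.

Part 3 follows from 2, because $\partial p'$ can be prescribed arbitrarily.

For 4, apply Hardt's theorem [BCR, 9.3.2] over $\Bbbk$. It partitions $Q$ into finitely many $\Bbbk$-semialgebraic pieces over which the pair $(Q\times\mathbb R^{N'},B)$ is a product. The point $p$ is interior to its piece, so $0$ lies in the closure of the fibre $B_p$. Curve selection [BCR, 2.5.5] gives a semialgebraic arc in $B_p$ tending to $0$. Let $w$ be its Puiseux expansion. ∎

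### Generic maps

Fix $r\ge2$ and a finite atlas of $M$ whose charts extend past the closures of their domains. Let $P$ be the space of polynomial maps $\mathbb R^m\to\mathbb R^d$ of degree $\le r$. A *monomial* in $P$ is a scalar monomial times a coordinate vector.

For distinct points $z=(z_1,\dots,z_l)$ in chosen charts, let $Jg(z)\in P^l$ consist of the Taylor polynomials at $0$ of the maps $u\mapsto g(z_\alpha+u)$.

Call a smooth map $f$ **generic** if $Jf$ is transverse to every $\Bbbk$-Nash submanifold of $P^l$, for every $l$ and every choice of charts. These are countably many conditions. By the multijet transversality theorem [GG, II.4.13], generic maps are $C^\infty$-dense.

Let $f$ be generic and let $a=(a_1,\dots,a_l)$ be distinct points. Let $q=(q_\alpha)$ be the formal Taylor series of $f$ at these points, and let $p=Jf(a)$ be its truncation. Consider the operators
$$X=\partial+\lambda\cdot\nabla,\qquad (Xv)_\alpha=\partial v_\alpha+\lambda_\alpha\cdot\nabla v_\alpha,\qquad \lambda_\alpha\in\mathbb R^m,$$
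on $l$-tuples of real formal series. Here $\partial$ acts on coefficients.

**Lemma 2.** Every $v\in P^l$ is the truncation of $Xq$ for some $X$.

*Proof.* The map $Jf$ is transverse at $a$ to the manifold $Q$ of Lemma 1. Its derivative in direction $\lambda$ is the truncation of $\lambda\cdot\nabla q$, and $T_pQ=\{\partial p\}$. ∎

We apply linear functionals on $P^l$ to series by truncating first. For a real functional $\ell^0=\sum_\alpha\ell^0_\alpha$, call $\alpha$ *active* if $\ell^0_\alpha\ne0$. Its *order* $j_\alpha$ is then the largest degree of a monomial not killed by $\ell^0_\alpha$. Call $v$ *high* if, for every active $\alpha$, the component $v_\alpha$ has no terms of degree $\le j_\alpha+1$.

**Lemma 3.** Suppose all $j_\alpha\le r-1$. Suppose also that there is a real $t_0$ with $\ell^0(Xq)=\partial t_0$ for all $X=\partial+\lambda\cdot\nabla$. If $Xq$ is high, then $\lambda_\alpha=0$ for every active $\alpha$.

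*Proof.* Put
$$\ell_X(v)=\partial(\ell^0(v))-\ell^0(Xv)=(\partial\ell^0)(v)-\ell^0(\lambda\cdot\nabla v).$$
This is a real linear functional on $P^l$, and it kills every high $v$. The commutator
$$[X,X']=[\partial,\partial']+(\partial\lambda'-\partial'\lambda)\cdot\nabla$$
is an operator of the same form. Therefore
$$\ell_X(X'q)-\ell_{X'}(Xq)=[\partial,\partial']t_0-\ell^0([X,X']q)=0.$$

If $Xq$ is high, this gives $\ell_X(X'q)=0$ for all $X'$. By Lemma 2, $\ell_X=0$. In particular $\ell^0_\alpha(\lambda_\alpha\cdot\nabla v)=0$ for every homogeneous $v$ of degree $j_\alpha+1$. If $\lambda_\alpha\neq0$, these directional derivatives exhaust the homogeneous polynomials of degree $j_\alpha$. This contradicts the definition of $j_\alpha$. ∎

### Interpolation

Kergin's theorem [K] states the following. Given a function $h$ of class $C^{r-1}$ and nodes $u_1,\dots,u_r\in\mathbb R^m$, with repetitions allowed, there is a polynomial $\pi$ of degree $<r$ such that every partial derivative of $h-\pi$ of order $k<r$ vanishes somewhere in the convex hull of any $k+1$ of the nodes. We apply it to each component of a vector-valued map.

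**Lemma 4.** Suppose $h$ is $C^r$ and $|\nabla^rh|\le\sigma$ on a ball containing the nodes and a point $u$. Let $d_1\le\dots\le d_r$ be the distances from $u$ to the nodes. Then
$$|\nabla^k(h-\pi)(u)|\le C\sigma\,d_{k+1}\cdots d_r\qquad(0\le k<r),$$
where $C$ depends only on $m,d,r$.

*Proof.* Let $K_k$ be the convex hull of $u$ and its $k+1$ nearest nodes. These sets increase with $k$, and $\operatorname{diam}K_k\le2d_{k+1}$. Each $k$-th partial derivative of each component of $h-\pi$ has a zero in $K_k$. Hence
$$\sup_{K_k}|\nabla^k(h-\pi)|\le C\,d_{k+1}\sup_{K_k}|\nabla^{k+1}(h-\pi)|.$$
Iterate, using $\nabla^r\pi=0$. ∎

## 3. The gap estimate

A **family** is a $\Bbbk$-Nash function $F(y,\eta)$ on $(\mathbb R^d)^s\times(0,\infty)$ that converges uniformly, as $\eta\to0$, to a function $F^0(y)$. We consider two types.

**Type I.** Either $s<r$, or $s=r$ and $F^0(y,\dots,y)$ is a constant belonging to $\Bbbk$.

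**Type II.** Here $r=2$, $s\ge2$, and $F(y,\eta)$ is the unique $t>\max|y_i-y_{i'}|^2$ with
$$\sum_{i<i'}\frac1{t-|y_i-y_{i'}|^2}=\frac1\eta .$$
This function is within $\binom s2\eta$ of $F^0=\operatorname{diam}^2$. Let $\beta_{ii'}>0$ be proportional to $(t-|y_i-y_{i'}|^2)^{-2}$, with $\sum_{i<i'}\beta_{ii'}=1$. Implicit differentiation gives
$$\nabla_{y_i}F=2\sum_{i'\ne i}\beta_{ii'}(y_i-y_{i'}),\qquad \eta F_\eta=\sum_{i<i'}\beta_{ii'}\bigl(t-|y_i-y_{i'}|^2\bigr).\tag{2}$$

Fix a Riemannian metric on $M$. For $x\in M^s$ write $g(x)=(g(x_1),\dots,g(x_s))$. A **sample** of $g$ is a triple $(F,x,\eta)$. Its *value* and *defect* are
$$t=F(g(x),\eta),\qquad \kappa=\bigl|\nabla_x[F(g(x),\eta)]\bigr|+\bigl|\eta F_\eta(g(x),\eta)\bigr|.$$

**Proposition 5.** Fix finitely many families, all of the same type. Let $f$ be generic, and in type II assume that it is an embedding. There are $\delta>0$ and a $C^r$-neighbourhood $\mathcal U$ of $f$ such that any two samples of the same $g\in\mathcal U$ with $\eta,\tilde\eta,|t-\tilde t|<\delta$ satisfy
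$$\kappa+\tilde\kappa\ge\delta\,|t-\tilde t|.$$

*Proof.* Suppose not. Then there are maps $g=g_\nu\to f$ in $C^r$ and pairs of samples with
$$\eta,\tilde\eta\to0,\qquad 0<|t-\tilde t|\to0,\qquad (\kappa+\tilde\kappa)/|t-\tilde t|\to0.$$
Pass to a subsequence on which both families are fixed and both tuples converge. Then $t,\tilde t\to t_0$ for some real $t_0$. Let $a_1,\dots,a_l$ be the distinct limits of the entries of the two tuples, and define $q,p,Q$ as in Section 2.

**Step 0: in type II we have $t_0>0$.**

Suppose $t_0=0$. Since $f$ is injective, all entries of $x$ tend to one point, which we take as the origin of a chart. Vary them by $\dot x_i=x_i$, and put $y_i=g(x_i)$.

The derivative of $u\mapsto\nabla g(u)u-g(u)$ is $\nabla^2g(u)u$, which tends to $0$ on the convex hull of the $x_i$. Since $f$ is an immersion, for large $\nu$ we get
$$|\dot y_i-\dot y_{i'}-(y_i-y_{i'})|\le\tfrac12|y_i-y_{i'}|.$$
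By (2),
$$\dot t\ge\sum_{i<i'}\beta_{ii'}|y_i-y_{i'}|^2=t-\eta F_\eta .$$
So $0<t\le\kappa$ for large $\nu$, and likewise $0<\tilde t\le\tilde\kappa$. This is a contradiction.

**Step 1: passage to Puiseux series.**

There are points $z=z^\nu\to a$ with $p^\nu:=Jg_\nu(z)\in Q$. To see this, write $Q$ near $p$ as the zero set of a submersion $\psi$. By transversality, $\psi\circ Jf$ maps a small disc through $a$ diffeomorphically onto a neighbourhood of $0$. Since $Jg_\nu\to Jf$ uniformly, a degree argument gives zeros of $\psi\circ Jg_\nu$ on this disc, and they tend to $a$.

Treat each of the two samples as follows. An entry $x_i\to a_\alpha$ gives a *node* $u_i=x_i-z_\alpha$ in *cluster* $\alpha$. Put
$$y_i=g(z_\alpha+u_i),\qquad Y_i=\nabla g(z_\alpha+u_i),\qquad \xi_i=\nabla_{y_i}F.$$
Replace $\kappa$ by the comparable quantity $\sum_i|\xi_i^{\mathsf T}Y_i|+|\eta F_\eta|$.

The remainder $h_\alpha(u)=g(z_\alpha+u)-p^\nu_\alpha(u)$ has zero $r$-jet at $0$. Its $r$-th derivatives tend uniformly to $0$ on the smallest ball about $0$ containing the nodes. Below, $\sigma=\sigma_\nu\to0$ is a suitable positive sequence.

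*In type I*, add *dummy* nodes $u_i=0$ with $\xi_i=0$ until each cluster has exactly $r$ nodes. Number the nodes within each cluster so that $|u_1|\le\dots\le|u_r|$, with dummies first. Pass to a subsequence on which this numbering is constant. Suppressing the index $\alpha$, put
$$\Pi_k=|u_{k+1}|\cdots|u_r|\quad(0\le k<r),\qquad \Pi_r=1.$$
Let $\pi_\alpha$ be the Kergin interpolant of $h_\alpha$, with homogeneous parts $\pi_{\alpha,k}$. Lemma 4, applied at $0$ and at the nodes, gives
$$\begin{gathered}y_i=(p^\nu_\alpha+\pi_\alpha)(u_i),\qquad Y_i=\nabla(p^\nu_\alpha+\pi_\alpha)(u_i)+E_i,\\ |\pi_{\alpha,k}|\le\sigma\Pi_k,\qquad |E_i|\le\sigma\prod_{i'\ne i}|u_i-u_{i'}|.\end{gathered}\tag{3}$$
The product runs over the cluster of $i$.

*In type II*, Taylor's theorem gives
$$y_i=p^\nu_\alpha(u_i)+e_i,\quad Y_i=\nabla p^\nu_\alpha(u_i)+E_i,\quad |e_i|\le\sigma|u_i|^2,\quad |E_i|\le\sigma|u_i|.\tag{4}$$

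In both types we may also require
$$0<|t-\tilde t|\le\sigma,\qquad \kappa+\tilde\kappa\le\sigma|t-\tilde t|.\tag{5}$$

Let $w$ list $\sigma$ and, for both samples, the quantities $\eta$, $u_i$, $E_i$, and $\pi_\alpha$ or $e_i$. Regard the equalities in (3) and (4) as definitions of $y_i$ and $Y_i$. Then $t,\xi_i,\kappa$ are $\Bbbk$-semialgebraic functions of $(p^\nu,w)$.

All the conditions above, including the ordering, the vanishing of dummy nodes and $\eta,\tilde\eta>0$, define a $\Bbbk$-semialgebraic subset of $Q\times\mathbb R^{N'}$. Its closure contains $(p,0)$. By Lemma 1(4), **the conditions have a solution over $\mathbf R$ with $w$ infinitesimal and with $p^\nu$ replaced by the real tuple $p$.**

We work with this solution from now on. It has $t-t_0=o(1)$ and $\kappa=o(1)$. We shall prove, for each sample separately, that
$$t-t_0=O(\kappa).\tag{6}$$
Then (5) gives $t-\tilde t=o(t-\tilde t)$ with $t\ne\tilde t$, the desired contradiction.

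**Step 2: the first variation.**

Define the $\mathbf R$-valued functionals
$$\ell_\alpha(v)=\sum_{i\in\alpha}\xi_i\cdot v(u_i),\qquad \ell=\sum_\alpha\ell_\alpha .$$
For $k\le r$, let $\mu_k=\mu_{\alpha,k}$ be the maximum of $|\ell_\alpha|$ on monomials of degree $k$. Put $\|\ell\|=\sum_{\alpha,k}\mu_{\alpha,k}$. Define
$$\begin{aligned}&\text{type I:}&W_\alpha&=\sum_{k\le r}\mu_k\Pi_k,&W'_\alpha&=\sum_{k<r}\mu_k\Pi_{k+1};\\ &\text{type II:}&W_\alpha&=\sum_{i\in\alpha}|\xi_i||u_i|^2,&W'_\alpha&=\sum_{i\in\alpha}|\xi_i||u_i|.\end{aligned}$$
Let $W$ and $W'$ be their sums over $\alpha$. We claim that, for $i$ in cluster $\alpha$,
$$|\xi_i||E_i|=o(W'_\alpha),\quad |\xi_i||E_i||u_i|=o(W_\alpha),\quad \mu_r=O(W_\alpha),\quad W_\alpha=o(W'_\alpha).\tag{7}$$

In type II this is immediate. In type I, choose a real vector $\vartheta$ not orthogonal to the leading coefficient of any nonzero $u_i$ or $u_i-u_{i'}$. Each of these vectors is then comparable in size to its scalar product with $\vartheta$.

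The polynomial $\prod_{i'\ne i}\vartheta\cdot(u-u_{i'})$ vanishes at every node $u_{i'}$ with $i'\neq i$, and its coefficients of degree $k$ are $O(\Pi_{k+1})$. Apply $\ell_\alpha$ to this polynomial times a coordinate vector, and then to the same product times $\vartheta\cdot u$. We obtain
$$|\xi_i|\prod_{i'\ne i}|u_i-u_{i'}|=O(W'_\alpha),\qquad |\xi_i||u_i|\prod_{i'\ne i}|u_i-u_{i'}|=O(W_\alpha).$$
With (3), this proves the first two claims.

Next write a scalar monomial of degree $r$ as a product $\prod_{i=1}^rc_i(u)$ of coordinate functions. The polynomial $\prod_ic_i(u-u_i)$ vanishes at all nodes, so $\mu_r=O(\sum_{k<r}\mu_k\Pi_k)$. Since $\Pi_k=o(\Pi_{k+1})$, the rest of (7) follows.

Now let $D$ be $\theta$ or some $\partial$. In type I,
$$Dy_i=(Dp_\alpha)(u_i)+(D\pi_\alpha)(u_i)+(Y_i-E_i)\,Du_i .$$
In type II the middle term is replaced by $De_i$. By Lemma 1(2), $Dt=\sum_i\xi_i\cdot Dy_i+F_\eta D\eta$. Using (1), we estimate the resulting terms:

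- $\xi_i^{\mathsf T}Y_iDu_i$ and $F_\eta D\eta$ are $O(\kappa)$;
- $\ell_\alpha(D\pi_\alpha)$ and $\xi_i\cdot De_i$ are $o(W)$, by (3) and (4);
- $\xi_i^{\mathsf T}E_iDu_i=o(W)$, by (7).

Hence $Dt=\ell(Dp)+o(W)+O(\kappa)$. Since $\theta p=0$, (1) gives
$$t-t_0=o(W)+O(\kappa).\tag{8}$$
**It therefore suffices to prove $W=O(\kappa)$.**

Taking $D=\partial$ and using (1) and (8), we get $\ell(\partial p)=\partial t_0+o(W)+O(\kappa)$. Also
$$\ell_\alpha(\lambda_\alpha\cdot\nabla p_\alpha)=\sum_{i\in\alpha}\xi_i^{\mathsf T}(Y_i-E_i)\lambda_\alpha-\ell_\alpha(\lambda_\alpha\cdot\nabla\pi_\alpha)=O(\kappa)+o(W'_\alpha),$$
where $\pi_\alpha=0$ in type II. Replacing $p_\alpha$ by $q_\alpha$ changes the left side by $O(\mu_r)=o(W'_\alpha)$. So for every $X=\partial+\lambda\cdot\nabla$,
$$\ell(Xq)=\partial t_0+o(W)+\sum_{\alpha:\ \lambda_\alpha\ne0}o(W'_\alpha)+O(\kappa).\tag{9}$$

**Step 3: the limit functional.**

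We have $\|\ell\|=O(1)$ and $W'=O(1)$. In type II this follows from (2). In type I we have $W'=O(\|\ell\|)$, so Lemma 2 and (9), applied to each monomial, give $\|\ell\|=O(1)+o(\|\ell\|)$.

Let $\ell^0$ be the standard part of $\ell$. By (9) and Lemma 2,
$$\ell^0(Xq)=\partial t_0\ \text{ for all }X,\qquad \|\ell-\ell^0\|=o(W')+O(\kappa).\tag{10}$$
Since $\mu_r=o(1)$, all orders satisfy $j_\alpha\le r-1$, and Lemma 3 applies.

If $v\in P^l$ is high, write it as the truncation of $Xq$. Then $\partial t_0=\ell^0(v)=0$, and $\lambda_\alpha=0$ at the active clusters. So (9) becomes
$$\ell(v)=o(W)+\sum_{\alpha\text{ inactive}}o(W'_\alpha)+O(\kappa)\qquad(v\text{ high}).\tag{11}$$

**Step 4: conclusion in type II.**

Let $y_i^0$ be the standard part of $y_i$. Call a pair $\{i,i'\}$ *long* if $|y_i^0-y_{i'}^0|^2=t_0$. By (2), all other pairs have $\beta_{ii'}=O(\kappa)$.

If some long pair has an end $i$ in cluster $\alpha$, choose one and put $c_\alpha=y_i^0-y_{i'}^0$. Otherwise put $c_\alpha=0$. The points $y_i^0$ have squared diameter $t_0$. By the law of cosines, every long pair with an end $i$ in cluster $\alpha$ satisfies
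$$(y_i^0-y_{i'}^0)\cdot c_\alpha\ge t_0/2>0 .$$
By (2), there is therefore a real $C>0$ with
$$|\xi_i|\le C\,\xi_i\cdot c_\alpha+O(\kappa)\qquad\text{for all }i\in\alpha .$$

Put $v_\alpha=|u|^2c_\alpha$ at active clusters and $v_\alpha=c_\alpha$ at inactive ones. Since the $\xi_i$ are bounded, all orders $j_\alpha$ are $0$, so $v$ is high. Let
$$H=\sum_{\alpha\text{ active}}W_\alpha+\sum_{\alpha\text{ inactive}}\ \sum_{i\in\alpha}|\xi_i|.$$
The last inequality and (11) give $H\le C\ell(v)+O(\kappa)=o(H)+O(\kappa)$. Hence $W\le H=O(\kappa)$.

**Step 5: conclusion in type I.**

If $\ell^0=0$, then (10) gives $\|\ell\|=O(\kappa)$, so $W=O(\kappa)$. By (10) and Lemma 2, this covers the case $t_0\in\Bbbk$:
$$t_0\in\Bbbk\ \Longrightarrow\ \|\ell\|=O(\kappa).\tag{12}$$

Now assume $\ell^0\ne0$, so that $t_0\notin\Bbbk$. By the definition of type I, no cluster has $r$ genuine nodes. So $u_1$ is a dummy in every cluster. Testing $\ell_\alpha$ on the products $\prod_{i=2}^rc_i(u-u_i)$ gives $\mu_{r-1}=o(1)$. Thus $j_\alpha\le r-2$.

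Suppose that $W=O(\kappa)$ fails. Then $W>0$ and $\kappa=o(W)$. Writing $j=j_\alpha$, put
$$A=\max_{\alpha\text{ active}}\Pi_{j+1},\qquad Z=\max_{\alpha\text{ active}}\bigl(\Pi_j+\Pi_{j+1}^2\bigr).$$
At active clusters, the terms of $W'$ with $k\le j$ are $O(A)$. All its other terms are $O(\|\ell-\ell^0\|)$. So (10) gives $\|\ell-\ell^0\|=o(A)$. In particular, $\mu_{j+1}=o(A)$ at each active cluster.

Let $H$ be the sum of those $\mu_{\alpha,k}$ for which $\alpha$ is inactive or $k\ge j_\alpha+2$. By (11), $H=o(W)+o(H)$, so $H=o(W)$. The definition of $W$ gives $W=O(H+Z)$. Therefore
$$W=O(Z),\qquad Z>0,\qquad H=o(Z).$$

Fix a cluster attaining $Z$, and let $\rho=|u_{j+2}|$. Then
$$A^2\le Z\le2\rho\Pi_{j+1}\le2\rho^2 .$$
Hence $\rho>0$, and in this cluster
$$\mu_{j+1}=o(\rho),\qquad \mu_k=o(\rho\Pi_{j+1})\quad(k\ge j+2).\tag{13}$$

Choose $\vartheta$ as in Step 2, and $e\in\mathbb R^d$, so that also $\ell^0_\alpha((\vartheta\cdot u)^je)\ne0$. Put
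$$m_k=\ell_\alpha\bigl((\vartheta\cdot u)^ke\bigr),\qquad \omega(T)=\prod_{i=2}^r(T-\vartheta\cdot u_i)=\sum_k\omega_kT^k .$$
Then $m_k=O(\mu_k)$, the standard part of $m_j$ is nonzero, and $\omega_k=O(\Pi_{k+1})$. Since $\omega(\vartheta\cdot u)$ vanishes at every genuine node,
$$\sum_km_k\omega_k=0,\qquad \sum_km_k\omega_{k-1}=0 .$$
Solve each equation for its term with $k=j$. The terms with $k<j$ are $O(\Pi_j)$ in the first equation and $O(\Pi_{j-1})$ in the second. The terms with $k>j$ are controlled by (13). This yields
$$\omega_j=o(\Pi_{j+1}),\qquad \omega_{j-1}=o(\rho\Pi_{j+1})\quad(\text{the latter if }j\ge1).\tag{14}$$

Let $\Omega$ be the standard part of the polynomial
$$\frac{\omega(\rho T)}{\rho^j\Pi_{j+1}}=\prod_{i=2}^{j+1}\Bigl(T-\frac{\vartheta\cdot u_i}{\rho}\Bigr)\prod_{i=j+2}^{r}\frac{\rho T-\vartheta\cdot u_i}{|u_i|}.$$
It is a product of nonzero real polynomials of degree at most one, so all its roots are real. The factors with $i\le j+2$ have degree one, so $\deg\Omega\ge j+1$. The factors with $i\ge j+2$ do not vanish at $0$, so $\Omega$ vanishes at $0$ to order at most $j$.

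If $j=0$, then (14) says $\Omega(0)=0$, a contradiction.

If $j\ge1$, then (14) says that the nonzero polynomial $\Omega^{(j-1)}$ has a multiple root at $0$. By Rolle's theorem, a multiple root of the derivative of a real-rooted polynomial is a root of that polynomial, with multiplicity one higher. So $\Omega$ vanishes at $0$ to order at least $j+1$, again a contradiction.

Thus $W=O(\kappa)$ in every case. This proves (6) and the proposition. ∎

## 4. Proofs of Theorems A and C

We use the following standard facts. The space $\mathbf F_n(M)$ is a finite polyhedron (see [BSY, §6] and the references there). Continuous functions on finite polyhedra, and Vietoris–Rips filtrations of compact metric spaces, have q-tame persistence modules. In particular, in each degree every point of the diagram has finite multiplicity. The diagrams are the same for strict and non-strict sublevel sets. They depend continuously on $g\in C^0$ in the bottleneck distance [CSGO, CSO].

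### Choice of families

For Theorem A take $r=n$. For $s\le n$, let $\Phi^{(s)}$ be the symmetric function of $s$ points obtained from $\Phi$ by repeating an entry.

Efroymson's theorem [BCR, 8.8.4] says that a continuous semialgebraic function on a Nash manifold can be approximated by a Nash function, within any positive continuous semialgebraic tolerance. It gives Nash functions $F^{(s)}(y,\eta)$ with $|F^{(s)}-\Phi^{(s)}|<\eta$. By averaging, we make them symmetric in $y$. Choose $\Bbbk$ to define them and to contain $\Phi(0,\dots,0)$. These families have type I.

For Theorem C take $r=2$ and the type II families with $2\le s\le b+2$. We index the Vietoris–Rips filtration by squared diameter.

In either case let $f$ be generic, and an embedding for Theorem C. Take $\delta$ and an open $\mathcal U$ from Proposition 5. By Nash's theorem [BCR, §14.1], we may regard $M$ as a Nash submanifold of a Euclidean space. Polynomial maps are then dense in $\mathcal U$.

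### Polynomial maps have a separated spectrum

Let $g\in\mathcal U$ be polynomial. Let $\mathrm{Sp}(g)$ be the set of limits, as $\eta\to0$, of critical values of the functions $\phi_\eta=F(g(\cdot),\eta)$ on $M^s$. Here $F$ ranges over the chosen families.

By curve selection, each $c\in\mathrm{Sp}(g)$ is the limit of values $t(\eta)$ along a semialgebraic arc of critical points $x(\eta)$. Along this arc $\eta F_\eta=\eta\,t'(\eta)$, which tends to $0$ by Puiseux expansion. So the defects tend to $0$. Proposition 5 now shows that **distinct elements of $\mathrm{Sp}(g)$ differ by at least $\delta$.**

### The endpoints lie in the spectrum

Suppose $[c,c']$ misses $\mathrm{Sp}(g)$. Fix one family, and put $\phi=F^0(g(\cdot))$ and $U(c)=\{\phi<c\}\subset M^s$. Choose $\eta_k\to0$ with $|\phi_{\eta_k}-\phi|\le3^{-k}$. The open sets
$$U_k(c)=\{\phi_{\eta_k}<c-2\cdot3^{-k}\}$$
increase with $k$ and have union $U(c)$.

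For large $k$, the function $\phi_{\eta_k}$ has no critical value in a fixed neighbourhood of $[c,c']$. Its gradient flow shows that $U_k(c)\subset U_k(c')$ is an $S_s$-equivariant homotopy equivalence. Equivariant maps preserve the set $\Delta$ of tuples with a repeated entry. Passing to the direct limit, we find that $U(c)\subset U(c')$ induces isomorphisms on
$$H_*(U)\qquad\text{and}\qquad H_*\bigl(U/S_s,\ (U\cap\Delta)/S_s\bigr).\tag{15}$$

*Theorem A.* Let $X_s(c)=\{\Phi_g<c\}\cap\mathbf F_s(M)$. It is obtained from $X_{s-1}(c)$ by attaching $U(c)/S_s$ along $(U(c)\cap\Delta)/S_s$. This pair is an open part of a polyhedral pair, so its inclusion is a cofibration. Hence $H_*(X_s(c),X_{s-1}(c))$ is naturally the second group in (15). By the five lemma and induction on $s$, the inclusion $X_n(c)\subset X_n(c')$ is a homology isomorphism.

*Theorem C.* Constant tuples show that $0\in\mathrm{Sp}(g)$, so we may assume $c>0$. The reduction to tuples of at most $b+2$ points also appears in [MW]. Here is a short homological proof.

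Let $N_k(c)\subset M^{k+1}$ consist of the tuples whose images have squared diameter $<c$. Singular chains and deletion of entries make $C_*(N_\bullet(c))$ a double complex. If $M$ is given the discrete topology, its total homology is that of the Vietoris–Rips complex.

Changing from the discrete to the usual topology does not change this homology. Indeed, $N_k(c)$ is the union of the sets $O^{k+1}$, over open $O\subset M$ with $\operatorname{diam}^2g(O)<c$. For a single nonempty $O$, both total complexes have the homology of a point: prepending a fixed point of $O$ gives a contraction. Since $O^{k+1}\cap O'^{\,k+1}=(O\cap O')^{k+1}$, Mayer–Vietoris induction handles finite unions. A direct limit handles the full union.

By (15), the inclusion $N_k(c)\subset N_k(c')$ is a homology isomorphism for $k\le b+1$. So the spectral sequence of the mapping cone vanishes in those columns. Hence the Vietoris–Rips inclusion is a homology isomorphism in degrees $\le b$.

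In both cases, all endpoints in the relevant degrees belong to $\mathrm{Sp}(g)$. They are therefore $\delta$-separated.

### Conclusion

Every $g\in\mathcal U$ is a limit of polynomial maps in $\mathcal U$. By bottleneck continuity, its endpoints are also $\delta$-separated. The endpoints are bounded, only finitely many degrees occur, and multiplicities are finite. So the diagram is finite.

Shrink $\mathcal U$ so that each diagram is at bottleneck distance less than $\delta/2$ from that of $f$. All bars have length at least $\delta$, so a matching of cost less than $\delta/2$ is a bijection of bars. Both endpoint sets are $\delta$-separated, so this bijection is induced by an increasing bijection of the endpoint sets. This proves structural stability.

The union of these neighbourhoods over all generic $f$ is the required large set. ∎

*Remark.* If $\Phi$ is not constant on the tuples $(y,\dots,y)$, the same proof works with $r=n+1$.

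## 5. Proof of Theorem B

Take $r=n$, the type I family $F(y,\eta)=V(y)$, and a generic $f$. Regard $V_g$ as a function on $M^n$.

**A uniform Łojasiewicz inequality.** We claim that there are $\tau\in(0,1)$, $\delta>0$ and a $C^n$-neighbourhood of $f$ on which
$$|\nabla V_g|\ge\delta\,V_g^{\tau}\qquad\text{wherever }V_g<\delta.\tag{16}$$

For each assignment $i\mapsto\alpha(i)$ of the $n$ points to $l\le n$ clusters, consider the polynomial
$$\Psi(u,v)=V\bigl(v_{\alpha(1)}(u_1),\dots,v_{\alpha(n)}(u_n)\bigr),\qquad v\in P^l .$$
The jets of $f$ are bounded. By the Łojasiewicz gradient inequality [Ł] and compactness, there is one rational $\tau\in(0,1)$ such that $\Psi^\tau\le C|\nabla\Psi|$ near every zero of $\Psi$ of the form $(0,Jf(a))$.

If (16) fails for this $\tau$, there are maps $g_\nu\to f$ and single samples with $0<t\to0$ and $\kappa/t^\tau\to0$. Repeat Steps 1–3 of Section 3 for these samples, replacing (5) by
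$$0<t\le\sigma,\qquad \kappa\le\sigma t^\tau .$$
Steps 2 and 3, and the deduction of (12), used (5) only to ensure $\kappa=o(1)$. Since $t_0=0$, (12) gives $\|\ell\|=O(\kappa)$.

Now $t=\Psi(u,p+\pi)$. At this point, the derivative of $\Psi$ in $v$ is $\ell$. Its derivative in $u_i$ is $\xi_i^{\mathsf T}(Y_i-E_i)$, which is $O(\kappa)$ by (7). Hence $t^\tau=O(\kappa)=o(t^\tau)$. This contradiction proves (16).

**The retraction.** Let $c<\delta$. By (16), a negative gradient trajectory starting at $x\in\{V_g\le c\}$ has length at most
$$\frac{V_g(x)^{1-\tau}}{\delta(1-\tau)},$$
and $V_g$ tends to $0$ uniformly along the flow. So the flow converges uniformly and gives a strong deformation retraction onto $\{V_g=0\}$. It is $S_n$-equivariant and fixes every tuple with a repeated entry. It therefore descends to $\mathbf F_n(M)$.

**Nondegeneracy.** Where $V>0$, it is, as a function of $y_i$, a positive multiple of the squared distance to the affine span of the other points. So every $\xi_i$ is nonzero.

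The critical point equations $\xi_i^{\mathsf T}Y_i=0$ are thus $nm$ independent linear conditions on the first derivatives. The second derivatives add arbitrary symmetric matrices to the diagonal blocks of the Hessian, so degeneracy is a further nontrivial polynomial condition. The multijets of degenerate critical points with $V>0$ therefore form a $\Bbbk$-semialgebraic set of codimension greater than $nm$. The generic map $f$ avoids it.

On the compact set $\{V_f\ge\delta/2\}$, nondegeneracy persists under $C^2$-small perturbations and implies that there are finitely many critical points. Outside this set, (16) excludes critical points of positive value for all $g$ near $f$. This proves 1 and 2 on a neighbourhood of every generic map.

Finally, $H_*(\{V_g=0\})\to H_*(\{V_g\le c\})$ is an isomorphism for small $c>0$, and it has finite rank by q-tameness. Up to homotopy, later sublevel sets arise by attaching finitely many cells. ∎

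## 6. Proof of Theorem D

By bottleneck continuity, having at least $N$ points in the diagram is an open condition. By Baire's theorem, it suffices to show that this condition is dense for each $N$.

**Part 1.** Call a closed ball in $(S^1)^n$ a *peak* of a function if the function is larger at some interior point than anywhere on the boundary. Disjoint peaks persist under uniformly small perturbations.

For a map as in Theorem B, each peak of $V_g$ contains a nondegenerate critical point. Each $S_n$-orbit of such points produces a birth or a death. So it suffices to create arbitrarily many disjoint peaks by a $C^{n-1}$-small perturbation of a generic smooth $f$. Below, $\varepsilon$ is a small real number and $\chi$ is smooth with compact support.

*The case $n=2$.* Take the set of all embeddings. Let $(a,a')$ be a maximum of $V_f$; it is nondegenerate. Put $e=f(a)-f(a')$ and
$$g(x)=f(x)+\varepsilon^{3/2}\chi\bigl((x-a)/\varepsilon\bigr)e .$$
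Then $g\to f$ in $C^1$. For some $c>0$, we have the locally uniform convergence
$$\varepsilon^{-3/2}\bigl[V_g(a+\varepsilon u,\ a'+\varepsilon^{3/4}v)-V_f(a,a')\bigr]\longrightarrow2|e|^2\chi(u)-cv^2 .$$
Choose $\chi$ with as many strict local maxima as required.

*The case $n\ge3$.* Here $d=n-1$. Take the nonempty $C^d$-open set of embeddings for which $\det(g',\dots,g^{(d)})$ takes both signs.

For generic $f$, the vectors $f',\dots,f^{(d-1)}$ are everywhere independent, since dependence has codimension two. Let $a$ be a zero of the determinant. An affine change of $\mathbb R^d$ multiplies $V$ by a constant, and after such a change
$$f(a+u)=\bigl(u+O(u^d),\ \dots,\ u^{d-1}+O(u^d),\ O(u^{d+1})\bigr).$$
Obtain $g$ by adding $\varepsilon^{d+1/2}\chi(u/\varepsilon)$ to the last coordinate. Then $g\to f$ in $C^d$.

A suitable positive multiple of $V_g(a+\varepsilon u_1,\dots,a+\varepsilon u_n)$ converges locally uniformly to $\Lambda(u)^2$, where
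$$\Lambda(u)=\det\bigl(1,u_i,\dots,u_i^{d-1},\chi(u_i)\bigr)_{i=1}^n=\sum_i\chi(u_i)\,c_i(u).$$
Up to sign, $c_i$ is the Vandermonde determinant of the other nodes.

At a tuple of distinct nodes all $c_i$ are nonzero. We can therefore choose the values $\chi(u_i)$ to make $\Lambda>0$, then $\chi'(u_i)$ to make $\nabla\Lambda=0$, and then $\chi''(u_i)$ to make the Hessian negative definite. Doing this at many disjoint tuples gives as many peaks as required.

**Part 2.** Start with a smooth embedding, and take a closest pair of points on the two circles, at distance $t_0$. In suitable coordinates the circles near these points are graphs $y=O(x^2)$ and $y=t_0+O(x^2)$.

Multiply the $O(x^2)$ terms by a cutoff at scale $\varepsilon$ that vanishes for $|x|\le\varepsilon$ and equals $1$ for $|x|\ge2\varepsilon$. Then move each graph towards the other by $\varepsilon^{3/2}\chi(x/\varepsilon)$. Here $0\le\chi\le1$ is supported in $(-1,1)$ and equals $1$ at exactly $N+1$ points.

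This perturbation is $C^1$-small. For small $\varepsilon$, the new distance between the circles is $t_1=t_0-2\varepsilon^{3/2}$. It is attained by exactly $N+1$ pairs, and these pairs are disjoint.

On an interval of scales just above $t_1$, the edges joining the two circles fall into $N+1$ groups, and edges of different groups share no vertex. A triangle contains either no such edge or two that share a vertex. So the signed count of edges in each group is a $1$-cocycle.

Each circle spans a connected subcomplex. For each $i\le N$ there is thus a cycle that crosses by pair $i$ and returns by pair $N+1$. The cocycles show that these $N$ classes remain independent throughout the interval. Hence the degree-one diagram has at least $N$ points. ∎
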